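# Extent of the linear scattering rate on the Fermi surface of optimally doped cuprates

Claude

*Autonomous unpublished manuscript*

*In optimally doped Bi₂Sr₂CaCu₂O₈₊δ, photoemission widths are linear in temperature over at least 70% of the Fermi surface and may be flat near (π,0). We derive the optimal upper bound on the size of a flat region from the resistivity at three temperatures. It holds for every Boltzmann collision kernel with rates that are nondecreasing and concave in temperature, vertex corrections included. If the three points are collinear, the linear term covers the entire Fermi surface, and its harmonic-mean slope is at least half the Drude value. A second optimal inequality limits how much the temperature-independent offset can relax the current.*

The linear resistivity of the cuprates is still unexplained, and any explanation must say which electrons are scattered. Angle-resolved photoemission (ARPES) bears directly on this question, because the width $\Delta k$ of a momentum distribution curve (MDC) is an inverse mean free path [1]. For optimally doped Bi 2212, Valla *et al.* [2] found

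$$\Delta k=a(\mathbf k_F)+bT \tag{1}$$

over at least 70% of the Fermi surface, with a nearly uniform slope and an offset that grows away from the node. Near $(\pi,0)$, where the measurement is least certain, the width appeared to become independent of $T$. They also noted that a Drude integral of Eq. (1) has too large an intercept, and left two explanations open: the nodes dominate transport, or transport rates differ from single-particle rates. Later ARPES work found an isotropic slope in *energy* [3]. A relaxation-time fit to the magnetoresistance of Nd-LSCO gave an isotropic $T$-linear transport rate, and its authors suggested that a purely linear resistivity requires such a rate in all directions [4].

In the present paper we prove a corresponding statement for the single-particle widths, without knowing the collision kernel. A linear resistivity raises the coverage from 70% to 100%. For a nearly linear resistivity we find the exact maximum size of the exceptional region, whether its slope is zero or merely small. We also decide between the two explanations of the intercept. The results are theorems of kinetic theory, and no new measurements are reported.

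The calculations use the linearized Boltzmann equation on a fixed, smooth, inversion-symmetric Fermi surface of perimeter $2\pi k_F$. Sharp quasiparticles are not required, provided that $\Delta k\ll k_F$ and the self-energy varies slowly across the Fermi surface [5]. A state $z=(\mathbf k,x)$ consists of a Fermi point and a reduced energy $x=\omega/k_BT$. Its weight is $dm=(dk/2\pi)\,dx/[4\cosh^2(x/2)]$. The vector mean free path $\boldsymbol\ell$ and the full MDC width obey

$$\int K_T(z,z')\,[\boldsymbol\ell(z)-\boldsymbol\ell(z')]\,dm'=\hat{\mathbf n},\qquad \Delta k(z)=\int K_T(z,z')\,dm'. \tag{2}$$

Here $\hat{\mathbf n}$ is the unit normal and $K_T\ge0$ is the transition rate per unit path length, which is symmetric by detailed balance. ARPES determines only its row sums. The sheet conductance per plane, averaged over direction and measured in units of $e^2/h$, is given by Kohler's principle [6]:

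$$g=\max_{\boldsymbol\ell}\Big[2\!\int\hat{\mathbf n}\cdot\boldsymbol\ell\,dm-Q_T(\boldsymbol\ell)\Big],\qquad Q_T(\boldsymbol\ell)=\tfrac12\!\iint K_T\,|\boldsymbol\ell-\boldsymbol\ell'|^2\,dm\,dm'. \tag{3}$$

Equivalently, $r=1/g$ is the minimum of $Q_T(\boldsymbol\Phi)$ subject to $\int\hat{\mathbf n}\cdot\boldsymbol\Phi\,dm=1$.

Choose $T_1<T_2<T_3$ in the normal state, and let $\bar K_T$ be the straight line in $T$ through $K_{T_1}$ and $K_{T_3}$. Our one assumption about the scattering is that each rate is nondecreasing and concave:

$$K_{T_1}\le K_{T_3},\qquad K_{T_2}\ge\bar K_{T_2}. \tag{4}$$

This includes $K_T=K_0+TK_1$, which describes static disorder plus fluctuations with $\omega/T$ scaling [7], both with arbitrary momentum dependence. It also includes sublinear and saturating rates. We write $a+bT$ for the line through the widths at $T_1$ and $T_3$, averaged over $x$. Both $a$ and $b\ge0$ may vary around the Fermi surface.

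Let $r_1<r_2<r_3$ be the resistances, with chord slopes $s_{12}$ and $s_{23}$. The minimum principle and Eq. (4) give $s_{12}\ge s_{23}$. The three points therefore lie on a unique curve

$$g_*(T)=g_\infty+\frac1{A(T+T_0)}, \tag{5}$$

with $A>0$, $T_0>-T_1$ and

$$\frac{T_3+T_0}{T_1+T_0}=\frac{s_{12}r_3}{s_{23}r_1},\qquad \frac1{g_\infty}=r_2+(T_3-T_1)\frac{s_{12}s_{23}}{s_{12}-s_{23}}. \tag{6}$$

This is only an interpolation, and the true conductance need not have this form. Our main result is

$$\boxed{\ \oint\frac{dk}{2\pi}\,\frac1{a+bT}\le 2g_*(T)\qquad\text{for every }T\ge T_3.\ } \tag{7}$$

In Eq. (7), $T$ is a free parameter. Nothing is assumed about the material above $T_3$.

Three consequences follow. First, let $H$ be a set of arcs, of total length $2\pi m_H$, on which $b=0$ and $a\le a_H$. Taking $T\to\infty$ gives

$$m_H\le 2a_Hg_\infty. \tag{8}$$

The flat fraction $m_H/k_F$ is thus limited by the curvature of the resistivity.

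Second, if the three points are collinear, then $g_\infty=0$ and $A$ is the resistance slope. Multiplying Eq. (7) by $T$ and taking $T\to\infty$ gives

$$\oint\frac{dk}{2\pi\,b}\le\frac2A. \tag{9}$$

The slope is therefore positive almost everywhere, and its harmonic mean is at least half the Drude value $Ak_F$.

Third, suppose only that $b\le\beta$ and $a\le a_H$ on $H$, and that $w=a_H-\beta T_0>0$. Then $m_H\le2(a_H+\beta T)g_*(T)$. The right side is smallest at $T+T_0=(w/A\beta g_\infty)^{1/2}$. Whenever this $T$ is at least $T_3$, as it is for small $\beta$,

$$m_H\le2\Big(\sqrt{wg_\infty}+\sqrt{\beta/A}\Big)^2. \tag{10}$$

To prove Eq. (7), let $\bar Q_T$ and $\bar g(T)$ be the form and the conductance belonging to $\bar K_T$, which is nonnegative for all $T\ge T_1$. We bound $\bar g$ from both sides. Since $|\boldsymbol\ell-\boldsymbol\ell'|^2\le2|\boldsymbol\ell|^2+2|\boldsymbol\ell'|^2$, the trial field $\hat{\mathbf n}/[2(a+bT)]$ in Eq. (3) gives

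$$\bar g(T)\ge\frac12\oint\frac{dk}{2\pi}\,\frac1{a+bT}. \tag{11}$$

For the upper bound, use $Q_{T_3}$ as a scalar product, factoring out its null fields and completing the space. Because $g(T_3)$ is finite, the linear term in Eq. (3) is represented by a vector $\boldsymbol\ell_3$. Because $0\le Q_{T_1}\le Q_{T_3}$, the form $\bar Q_T$ is represented by $1+(T-T_3)B$, where $B$ is self-adjoint and $0\le B\le1/(T_3-T_1)$. Hence $\bar g=\langle\boldsymbol\ell_3,[1+(T-T_3)B]^{-1}\boldsymbol\ell_3\rangle$. Writing the nonzero spectral values of $B$ as $1/(T_3+\lambda)$, we obtain

$$\bar g(T)=C+\int\frac{d\nu(\lambda)}{T+\lambda}, \tag{12}$$

with $C\ge0$ and a positive measure $\nu$ on $\lambda>-T_1$. The endpoint carries no weight, since $g(T_1)$ is finite.

Now fix $T_4>T_3$ and expand a nonnegative function in partial fractions:

$$F(\lambda)=\frac{(\lambda-T_0)^2}{\prod_{i=1}^4(\lambda+T_i)}=\sum_{i=1}^4\frac{c_i}{\lambda+T_i},\qquad c_i=\frac{(T_i+T_0)^2}{\prod_{j\ne i}(T_j-T_i)}. \tag{13}$$

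The coefficients $c_2$ and $c_4$ are negative, and $\sum c_i=0$ because $F$ decays as $\lambda^{-2}$. It follows that $\sum c_i\bar g(T_i)=\int F\,d\nu\ge0$, while $\sum c_ig_*(T_i)=F(T_0)/A=0$. The two conductances agree at $T_1$ and $T_3$, so subtraction leaves

$$c_2\,[\bar g(T_2)-g(T_2)]+c_4\,[\bar g(T_4)-g_*(T_4)]\ge0 .$$

Concavity gives $\bar g(T_2)\ge g(T_2)$, so the first term is not positive. Therefore $\bar g(T_4)\le g_*(T_4)$. Together with Eq. (11), this proves Eq. (7).

The same proof covers several variations.

(i) Concavity may be replaced by $K_{T_1}\le K_{T_3}\le(T_3/T_1)K_{T_1}$, which says that no rate grows faster than $T$. Then $B\le1/T_3$ and $\lambda\ge0$, and we may take $F=\lambda/[(\lambda+T_1)(\lambda+T_3)(\lambda+T_4)]$. Equation (7) holds for the curve (5) with $T_0=0$ through the two outer points, for which

$$g_\infty=\frac{T_3\,g(T_3)-T_1\,g(T_1)}{T_3-T_1}. \tag{14}$$

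(ii) If concavity fails slightly, so that only $K_{T_2}\ge(1-\eta)\bar K_{T_2}$, one replaces $r_2$ by $r_2/(1-\eta)$, as long as this is below $r_3$.

(iii) If the kernel is positive semidefinite on a flat region, then $Q\le\int\Delta k\,|\boldsymbol\ell|^2dm$ for fields supported there, and the factor 2 in Eq. (8) becomes 1. Born scattering from a potential with nonnegative spatial autocorrelation has this property.

(iv) For two-electron collisions, $|\boldsymbol\ell_1+\boldsymbol\ell_2-\boldsymbol\ell_3-\boldsymbol\ell_4|^2\le4\sum|\boldsymbol\ell_i|^2$ changes the factor 2 to 4 in Eqs. (7), (9) and (10). Equation (8) is unchanged, because collisions whose rate rises with $T$ cannot involve a flat region.

We now show that Eqs. (8)–(10) cannot be improved for the kernels (2), as long as the stated length fits on the Fermi surface. Quasielastic examples suffice. Pure backscattering, $\mathbf k\to-\mathbf k$, gives equality in Eq. (11). Assign it the width $a_H$ on arcs with $m_H=2a_Hg_\infty$, and a suitable multiple of $T+T_0$ elsewhere. This reproduces $g_*$ and saturates Eq. (8).

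Next, take any inversion-symmetric profiles $a\ge0$ and $b>0$ that obey Eq. (9). Let the fraction $(A/2)\oint dk/(2\pi b)$ of the width $bT$ be backscattering. Let all the remaining scattering be strictly forward, so that it drops out of the Boltzmann equation. The result is $r=AT$. Equation (9) is thus both necessary and sufficient for such a profile to be compatible with $r=AT$.

Equation (10) requires coupling between different states. Take a short arc $J$ and its inverse $-J$. Divide them into cells $X_0,\dots,X_{2N+1}$ that lie alternately in $J$ and $-J$, with $X_{2N+1-j}=-X_j$. The two end cells have weight $p\mu$, where $0<p<1$, and the others have weight $\mu$. Join $X_j$ to $X_{j+1}$ by a constant kernel of total weight $\mu u_1$ for even $j$ and $\mu u_2$ for odd $j$. Every interior cell then has width $u_1+u_2$.

Equation (2) now describes an open chain of conductors, fed by sources $\pm\hat{\mathbf n}$ times the cell weights. Current conservation fixes the link currents, up to errors that vanish as $J$ shrinks at fixed $N$. Their magnitudes alternate between $p\mu$ and $(1-p)\mu$. Each link contributes its squared current, divided by its weight, to $g$. Tile $H$ with such chains, and suppress conduction elsewhere by strong backscattering. For $N\to\infty$ the end cells are negligible, and

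$$g=\frac{m_H}2\left[\frac{p^2}{u_1}+\frac{(1-p)^2}{u_2}\right]. \tag{15}$$

With $u_1=w$ and $u_2=\beta(T+T_0)$, the width is $a_H+\beta T$. Equation (15) equals $g_*$ when $m_Hp^2=2wg_\infty$ and $m_H(1-p)^2=2\beta/A$, which is equality in Eq. (10). For $T_0=0$ this length is up to twice what two independent backscattering channels would allow. Scattering between states therefore changes the answer.

The construction also solves the problem when the whole curve is known. Let $K_T=K_0+TK_1$ and $g=C+\sum_j\nu_j/(T+\lambda_j)$. Suppose that $G=(a_H+\beta T)g$ takes its minimum at some $0<T^*<\infty$. Equation (11) gives $m_H\le2G(T^*)$, and this value is approached as follows.

The constant and the terms with $\lambda_j>a_H/\beta$ contribute positively to $G'$, while those with $\lambda_j<a_H/\beta$ contribute negatively. Since $G'(T^*)=0$, these terms can be split and regrouped into pairs, one of each kind, that are separately stationary at $T^*$. For each pair, choose $u_1$ and $u_2$ proportional to the two denominators, with sum $a_H+\beta T$. Equation (15) reproduces the pair for suitable $p$ and $m_H$. The product $(u_1+u_2)g$ is stationary only at $u_1/(u_1+u_2)=p$, where it equals $m_H/2$. A term with $\lambda_j=a_H/\beta$ is realized by backscattering, with the same relation. Adding all the contributions gives $m_H=2G(T^*)$.

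We turn to the offset, taking $K_T=K_0+TK_1$ and keeping any energy dependence in $a$ and $b$. Let $Q_0$ and $Q_1$ be the corresponding forms, and let $\boldsymbol\Phi$ be the minimizer at temperature $T$. Stationarity gives $Q_1(\boldsymbol\Phi)=r'$ and $Q_0(\boldsymbol\Phi)=r-Tr'$, where $r'=dr/dT$. Define

$$\chi_0=\frac{Q_0(\boldsymbol\Phi)}{\int a|\boldsymbol\Phi|^2dm},\qquad \chi_1=\frac{Q_1(\boldsymbol\Phi)}{\int b|\boldsymbol\Phi|^2dm}.$$

These are the ratios of transport to single-particle rates in the actual current distribution. They generalize $\langle1-\cos\theta\rangle$, and $\chi_1=1$ for momentum-independent inelastic scattering.

Let $g_D(\tau)=\int dm/(a+b\tau)$ be the Drude integral. The normalization of $\boldsymbol\Phi$ and the Schwarz inequality give $\int(a+b\tau)|\boldsymbol\Phi|^2dm\ge1/g_D(\tau)$. Hence

$$\chi_0\left[\frac1{g_D(\tau)}-\frac{\tau r'}{\chi_1}\right]\le r-Tr'\qquad\text{for every }\tau>0. \tag{16}$$

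Mixtures of forward and backward scattering with uniform $\chi_0,\chi_1>0$ give equality at $\tau=T\chi_1/\chi_0$.

If $a$ vanishes only at the nodal points and $1/b$ is integrable, then $\tau g_D(\tau)\to0$ as $\tau\to0$, so the bracket is positive for small $\tau$. A vanishing intercept then forces $\chi_0=0$. Equation (16) already allows the current to concentrate at the nodes to any degree. Nodal dominance therefore cannot replace the second alternative of Ref. [2]: the transport rate of the offset must be suppressed.

In the small-angle limit of that alternative [8], the slope can be found at every point. Consider a single closed contour, with $Q_0=\oint D\,|\partial\boldsymbol\Phi|^2dm$ and $Q_1=\oint b\,|\boldsymbol\Phi|^2dm$ on odd fields. Here $\partial$ is the derivative along the contour, and $D>0$ and $b>0$ are arbitrary inversion-symmetric functions of position.

For collinear resistances, the minimizer at $T_2$ must also minimize at $T_1$ and $T_3$. Its Euler equation then separates into $b\boldsymbol\Phi=A\hat{\mathbf n}$ and $-\partial(D\,\partial\boldsymbol\Phi)=AT_0\hat{\mathbf n}$. Measure $\mathbf k$ from the center of the contour, and orient the contour so that $\hat{\mathbf n}=\partial\mathbf k\times\hat{\mathbf z}$. The second equation integrates to $D\,\partial\boldsymbol\Phi=-AT_0\,\mathbf k\times\hat{\mathbf z}$, with the constant removed by symmetry. Thus $\mathbf k\cdot\partial\boldsymbol\Phi=0$. The first equation gives $\boldsymbol\Phi\cdot\partial\mathbf k=0$, so $\mathbf k\cdot\boldsymbol\Phi$ is constant and

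$$b\propto\mathbf k\cdot\hat{\mathbf n}. \tag{17}$$

The slope is uniform on a circular barrel, whatever the Fermi velocity. On a convex fourfold contour it varies by at most a factor $\sqrt2$, because the contour encloses the square spanned by four of its farthest points. Equation (17) needs exact linearity, which also constrains $D$. Unlike Eq. (7), it comes with no error estimate.

To indicate the size of the bounds in Bi 2212 we use round figures. They are illustrative assumptions and not a fit to one crystal. Take $k_F=0.72$ Å⁻¹ [9], $a_H=0.15$ Å⁻¹, temperatures of 100, 200 and 300 K, and a resistance slope of 15 Ω/K per plane, or $5.8\times10^{-4}$ K⁻¹ in units of $h/e^2$.

If the slope falls by 2% between the two intervals, Eq. (6) gives $1/g_\infty\approx5.9$. The flat fraction is then at most about 7%, or 3.5% in case (iii). A flat fraction of 30% would require the slope to fall by at least 9%. The ratio $r(100\,\mathrm K)/r(0)\approx10$ quoted for good samples [10] gives, through Eq. (14) alone, a flat fraction of at most 23%, or 12% in case (iii). Extrinsic broadening that is independent of $T$ only makes these limits more conservative.

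For the offset, let $a$ rise linearly from zero at the node to $a_0=0.15$ Å⁻¹, with $b$ constant and $\chi_1=1$. With $u=a_0/b\tau$, the bracket in Eq. (16) is

$$\frac{a_0}{k_F}\left[\frac1{\ln(1+u)}-\frac{k_Fr'}{b\,u}\right].$$

If $r'$ is at most twice the Drude slope $b/k_F$, the choice $u=20$ and the same resistance ratio give $\chi_0<0.14$. Large-angle scattering would have $\chi_0\approx1$.

Hlubina and Rice [11] showed that weakly scattered regions short-circuit the current, and that idea underlies Eq. (8). Hussey [12] fitted the widths of Ref. [2] with a saturating rate. Abrahams and Varma [8] attributed the offset to forward scattering. Millis and Drew [9] found that the measured conductivity is reproduced only when the offset is left out. Vertex corrections have been calculated for particular kernels [13,14], and a recent analysis points to inelastic forward scattering at the antinodes [15], which Eq. (2) permits.

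These studies, like Ref. [4], work with a chosen model of the scattering. Our tools are also established. Equation (11) is an elementary use of Kohler's principle, and Eq. (13) is the classical moment method [16], familiar from bounds on composites [17]. To our knowledge, the kernel-independent bounds (7)–(10) and (16), their optimality, and Eq. (17) are new.

The restriction on the rates cannot be dropped. The cold-spot width of Ioffe and Millis [18], $a_0\sin^22\phi+cT^2$, gives $r\propto T\sqrt{a_0+cT^2}$, which is linear at low $T$ although the width has no linear term. The linear widths of Refs. [1,2] argue against that case, but they do not prove Eq. (4) for each partial rate. By (ii), a convex deviation of 0.5% costs about as much as the 2% change of slope used above.

Two further limits should be kept in mind. Equation (10) loosens as $\sqrt\beta$, so a small slope is much harder to exclude than a vanishing one, and the chains show that this is unavoidable. Also, a $T$-dependent pseudogap [3] lies outside Eq. (2). Flat arcs longer than Eq. (8) allows, in a crystal of known resistivity, would therefore demonstrate either superlinear rates or a failure of the kinetic description.

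In summary, for nondecreasing concave rates, a linear resistivity requires the linear term in the photoemission width to extend over the whole Fermi surface, whatever the vertex corrections. Three resistance values fix the largest possible flat region exactly. The resistivity intercept sets an optimal limit on how much the anisotropic offset can relax the current.

---

[1] T. Valla *et al.*, Science **285**, 2110 (1999).

[2] T. Valla, A. V. Fedorov, P. D. Johnson, Q. Li, G. D. Gu, and N. Koshizuka, Phys. Rev. Lett. **85**, 828 (2000).

[3] A. Kaminski *et al.*, Phys. Rev. B **71**, 014517 (2005).

[4] G. Grissonnanche *et al.*, Nature **595**, 667 (2021).

[5] R. E. Prange and L. P. Kadanoff, Phys. Rev. **134**, A566 (1964).

[6] M. Kohler, Z. Phys. **124**, 772 (1948); J. M. Ziman, *Electrons and Phonons* (Oxford, 1960), Ch. 7.

[7] C. M. Varma *et al.*, Phys. Rev. Lett. **63**, 1996 (1989).

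[8] E. Abrahams and C. M. Varma, Proc. Natl. Acad. Sci. USA **97**, 5714 (2000).

[9] A. J. Millis and H. D. Drew, Phys. Rev. B **67**, 214517 (2003).

[10] C. M. Varma and E. Abrahams, Phys. Rev. Lett. **86**, 4652 (2001).

[11] R. Hlubina and T. M. Rice, Phys. Rev. B **51**, 9253 (1995).

[12] N. E. Hussey, Eur. Phys. J. B **31**, 495 (2003).

[13] R. Hlubina, cond-mat/0011485; E. C. Carter and A. J. Schofield, cond-mat/0209003; E. Abrahams and C. M. Varma, Phys. Rev. B **68**, 094502 (2003).

[14] G. Kastrinakis, arXiv:2612.48974.

[15] F. Herman, L. Gelenekyová, H. Havranová, and R. Hlubina, arXiv:2602.02097.

[16] M. G. Krein and A. A. Nudel'man, *The Markov Moment Problem and Extremal Problems* (AMS, Providence, 1977).

[17] D. J. Bergman, Phys. Rep. **43**, 377 (1978); G. W. Milton, J. Appl. Phys. **52**, 5286 (1981).

[18] L. B. Ioffe and A. J. Millis, Phys. Rev. B **58**, 11631 (1998).
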